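\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\overline{\mathbb Y}}
\newcommand{\co}{\mathcal O}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\sV}{\mathscr V}
\newcommand{\sF}{\mathscr F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
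\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Irreducible components of the $\mathrm{GU}(2,n-2)$ Rapoport-Zink space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Howard, and Imai gave a scheme-theoretic description of the irreducible components of the supersingular unramified unitary Rapoport-Zink space of signature $(2,n-2)$. We give a short proof of their theorems. It uses no auxiliary moduli spaces of $p$-divisible groups, and is independent of the work of Xiao-Zhu and Fox-Imai on affine Deligne-Lusztig varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vollaard \cite{Vol} and Vollaard-Wedhorn \cite{VW} showed that the irreducible components of the supersingular Rapoport-Zink space of type $\GU(1,n-1)$ are Deligne-Lusztig varieties. Their proof has two parts. A lemma in linear algebra places every Dieudonn\'e lattice near a rational lattice, and a family of $p$-divisible groups is constructed over the variety that parametrizes the nearby lattices.

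Signature $(2,n-2)$ has been treated by heavier means. Starting from the general parametrization of components due to Xiao-Zhu \cite{XZ}, Fox-Imai \cite{FI} described the components up to perfection. Fox-Howard-Imai \cite{FHI} then found the scheme structure. They introduce two further moduli spaces of diagrams of $p$-divisible groups, and prove four comparison isomorphisms by deformation theory. That the resulting strata are irreducible, and that they account for all components, is deduced from \cite{XZ} and \cite{FI}. More recently Shimada \cite{Shi} obtained a finer stratification, again up to perfection, by Deligne-Lusztig reduction.

The purpose of this paper is to prove the main theorems of \cite{FHI} by a direct argument, with the same two parts as in signature $(1,n-1)$.

\subsection{Statement of the results}

Let $\F$ be an algebraic closure of $\F_p$, let $W=W(\F)$, and let $\sigma$ be the Frobenius of $W$. Let $E\subset W[1/p]$ be the unramified quadratic extension of $\Q_p$. An $\co_E\otimes_{\Z_p}W$-module splits as $M_0\oplus M_1$, with $\co_E$ acting on $M_0$ through its inclusion in $W$ and on $M_1$ through the conjugate.

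We recall the definitions of \cite{FHI}. Let $\Y$ be the supersingular $p$-divisible group of height $2$ over $\F$, with a principal polarization and an $\co_E$-action such that $\Lie(\Y)_0=0$. Fix a self-dual hermitian $\co_E$-lattice $\Lambda$ of rank $n\ge2$, and put
\[
G=\GU(\Lambda),\qquad \X=\Lambda\otimes_{\co_E}\Y .
\]
The hermitian form gives $\X$ a principal polarization $\lambda_\X$. The formal scheme $\RZ$ classifies the following data over $\F$-schemes $S$:
\begin{itemize}
\item a $p$-divisible group $X$ with $\co_E$-action, such that $\Lie(X)_0$ and $\Lie(X)_1$ have ranks $2$ and $n-2$;
\item a principal polarization $\lambda$, taken up to $\Z_p^\times$, that induces conjugation on $\co_E$;
\item an $\co_E$-linear quasi-isogeny $\varrho:X\dashrightarrow\X_S$ such that, locally, $\varrho^*\lambda_\X=c\lambda$ with $c\in\Q_p^\times$.
\end{itemize}
The group $G(\Q_p)$ acts through $\varrho$. By \cite[Theorem 2.16 and Proposition 2.9]{RZ}, the reduced scheme $\RZ^\red$ is locally of finite type over $\F$, and the locus where a quasi-isogeny is an isogeny is closed.

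Let $\RZ^\circ\subset\RZ$ be the open and closed locus where $c$ is a unit. Let $\RZ_\Lambda\subset\RZ^\circ$ be the closed locus where $\varrho$ induces isogenies
\[
p\Lambda\otimes\Y\to X\to p^{-1}\Lambda\otimes\Y .
\]
The first of these induces a map between the $0$-components of the Dieudonn\'e crystals modulo $p$. Write $\RZ_\Lambda^{k,\red}\subset\RZ_\Lambda^\red$ for the reduced locally closed subscheme on which this map of vector bundles has rank $k-1$. We will see that it is empty unless $1\le k\le n/2$.

The next two statements are Theorems A and B of \cite{FHI}. Their proofs are completed in \S\ref{ss:main}.

\begin{bigtheorem}\label{thmA}
Suppose $1\le k<n/2$.
\begin{enumerate}
\item There are a smooth projective Deligne-Lusztig variety $\DL^k$, a vector bundle $\sV$ of rank $2k-1$ on it, a subbundle $\sV^{(k)}$ of rank $k$, and a morphism $\beta:\sV\otimes\sigma^*\sV\to\co_{\DL^k}$, such that $\RZ_\Lambda^{k,\red}$ is isomorphic to the $\DL^k$-scheme of subbundles $\sF$ with
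\[
\sV=\sF\oplus\sV^{(k)}\quad\text{and}\quad\beta(\sF\otimes\sigma^*\sF)=0 .
\]
The resulting map $\RZ_\Lambda^{k,\red}\to\DL^k$ is smooth of relative dimension $k-1$.
\item The scheme $\RZ_\Lambda^{k,\red}$ is smooth and irreducible of dimension $n-2$. Its closure $\overline{\RZ}_\Lambda^{k,\red}$ is an irreducible component of $\RZ^\red$, whose stabilizer in $G(\Q_p)$ is $G(\Z_p)$.
\end{enumerate}
\end{bigtheorem}

For $n$ even, call an $\co_E$-lattice $p\Lambda\subset\Lambda'\subset\Lambda$ \emph{Lagrangian} if $\Lambda'/p\Lambda$ is maximal isotropic in $\Lambda/p\Lambda$. Let $\RZ^\heartsuit_{\Lambda'}\subset\RZ_\Lambda$ be the closed locus where $\varrho$ induces isogenies $\Lambda'\otimes\Y\to X\to p^{-1}\Lambda'\otimes\Y$.

\begin{bigtheorem}\label{thmB}
Suppose $n$ is even. As $\Lambda'$ runs over the Lagrangian lattices, the subschemes $\RZ_{\Lambda'}^{\heartsuit,\red}$ cover $\RZ_\Lambda^{n/2,\red}$ and are $G(\Q_p)$-translates of one another. They are irreducible components of $\RZ^\red$, their stabilizers are conjugate to $G(\Z_p)$ in $G(\Q_p)$, and they are isomorphic to a smooth projective Deligne-Lusztig variety $\DL^\heartsuit$ of dimension $n-2$.
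\end{bigtheorem}

We also recover the complete list of components, which \cite{FHI} takes from \cite{XZ,FI}.

\begin{bigtheorem}\label{thmC}
The subschemes $\overline{\RZ}_\Lambda^{k,\red}$ with $1\le k<n/2$, together with one $\RZ_{\Lambda'}^{\heartsuit,\red}$ if $n$ is even, form a set of representatives for the $G(\Q_p)$-orbits of irreducible components of $\RZ^\red$.
\end{bigtheorem}

The idea of the proof is as follows. An $\F$-point of $\RZ^\circ$ amounts to a lattice $A\subset W[1/p]^n$, and on $\F$-points the first part of Theorem \ref{thmA} is a few lines of linear algebra. Those lines remain valid over any complete torsion-free $W$-algebra with a Frobenius lift. Over the lift of a smooth algebra they produce a morphism to $\RZ$. Over $W[\epsilon]$ they show that it is injective on tangent spaces, and over the Witt vectors of a perfect ring they show that it is proper. Irreducibility is proved by solving a triangular system of equations. Finally, a count of lengths (Lemma \ref{lem:bound}) shows that the translates of $\RZ_\Lambda$ cover $\RZ^\red$. These last two steps take the place of \cite{XZ,FI}.

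Besides the foundations in \cite{BBM,RZ} and the classification of hermitian lattices, we quote two general theorems. One is de Jong's classification of $p$-divisible groups over smooth bases \cite{dJ}, which \cite{FHI} does not use. The other is the irreducibility criterion of Bonnaf\'e-Rouquier \cite{BR}, which it does. No result of \cite{FHI}, \cite{FI}, or \cite{XZ} is assumed.

Several ideas are borrowed. The Deligne-Lusztig varieties, the dictionary on $\F$-points, and the fibers of $(\sV,\beta)$ come from \cite{FI,FHI}; our $A$ is the lattice $L_0^*$ of \cite{FHI}. Mapping an explicit variety to $\RZ$ by writing down a family is the method of \cite{VW}, where displays are used. Our test rings are frames in the sense of Zink \cite{Zink}. We glue $\sV$ by comparing local lifts, a device familiar from Deligne-Illusie \cite{DI}. This defines $\sV$ in terms of $\DL^k$ alone, a point raised at the end of \cite[\S4.1]{FHI}. Lemma \ref{lem:bound} plays the role of \cite[Lemma 2.1]{Vol}; it is remarked in \cite[\S2.2]{FHI} that the covering admits a direct but technical proof, which is omitted there. For closely related bounds on the distance to a minimal $p$-divisible group see \cite{NV} and, in the unitary case, \cite{ABF}.

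\subsection{General notation}

Every lattice in a nondegenerate hermitian $E$-space has an orthogonal basis, and every element of $\Z_p^\times$ is a norm from $\co_E^\times$; see \cite{Jac}. Thus self-dual lattices have orthonormal bases, and we use one to identify $\Lambda=\co_E^n$.

For vectors over a ring with an endomorphism $\sigma$, set
\[
x\cdot y=\sum x_iy_i,\qquad b(x,y)=x\cdot\sigma(y),\qquad \tau=\sigma^2 .
\]
On $E^n$ the pairing $b$ is the hermitian form. In characteristic $p$ we always take $\sigma$ to be the $p$-power map. A \emph{summand} or \emph{subbundle} is a local direct summand of constant rank. If $R$ has characteristic $p$ and $K\subset R^n$ is a summand, then so is
\[
K^\perp=\{x\in R^n: b(x,K)=0\},
\]
and its formation commutes with base change. We will use the standard fact that a $\tau$-stable subspace of $\F^n$, or a $\tau$-stable lattice in $W[1/p]^n$, has a basis of $\tau$-fixed vectors.

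\section{Lattices and the Rapoport-Zink space}

In this section we attach lattices to points of $\RZ^\circ$, and give a criterion for recognizing a subscheme of $\RZ^\circ$ from its lattices.

\subsection{Lattices over \texorpdfstring{$\sigma$}{sigma}-rings}\label{ss:rings}

\begin{definition}
A \emph{$\sigma$-ring} is a $p$-adically complete, $p$-torsion-free $W$-algebra $B$, with a ring endomorphism $\sigma$ that extends the Frobenius of $W$ and lifts the $p$-power map of $\bar B=B/pB$. A \emph{morphism of $\sigma$-rings} is a $W$-algebra map commuting with $\sigma$.
\end{definition}

The examples to keep in mind are the following.
\begin{enumerate}
\item[(a)] The ring $W$.
\item[(b)] The ring $W[\epsilon]$, with $\epsilon^2=\sigma(\epsilon)=0$.
\item[(c)] The ring $W(C^\perf)$, where $C^\perf$ is the perfection of a reduced $\F$-algebra $C$ of finite type.
\item[(d)] The lift of a chart. A \emph{chart} is an affine scheme $U$ that is \'etale over $\Spec\F[T_1,\dots,T_d]$. Its lift $B_U$ is the $p$-adically complete lift of $\co(U)$ that is \'etale over $W[T_1,\dots,T_d]$ modulo every power of $p$, with $\sigma(T_i)=T_i^p$.
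\end{enumerate}

A \emph{lattice over $B$} is a finitely generated projective submodule $A\subset B[1/p]^n$ with $A[1/p]=B[1/p]^n$. Its pullback $f^*A$ under a ring homomorphism $f$ between $\sigma$-rings is the lattice spanned by $f(A)$. Write $A^\vee$ for the dual lattice under the dot product, and put
\[
A^\sharp=(\sigma^*A)^\vee=\{x:b(x,A)\subset B\}.
\]
Duals commute with pullback, so $A^{\sharp\sharp}=\tau^*A$.

For a summand $K\subset\bar B^n$ let $\wt K\subset B^n$ be its preimage. Direct sum decompositions lift from $\bar B$ to $B$, so $\wt K=P\oplus pP'$ for some decomposition $B^n=P\oplus P'$. Hence $\wt K$ is a lattice, its formation commutes with pullback, and
\begin{equation}\label{tilde dual}
\wt K^\sharp=p^{-1}\wt{K^\perp}.
\end{equation}

\begin{definition}
A lattice $A$ over $B$ is \emph{special} if
\[
pA^\sharp\subset A\subset A^\sharp\quad\text{and}\quad \textstyle\bigwedge^nA=p\bigwedge^nB^n .
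\]
A lattice $A$ has \emph{type $k$} if $A=p^{-1}P_-\oplus P_0\oplus pP_+$ for some decomposition $B^n=P_-\oplus P_0\oplus P_+$ in which $P_-$ has rank $k-1$ and $P_+$ has rank $k$.
\end{definition}

The determinant condition holds for every lattice of type $k$. For a special lattice over $W$ it says that $A^\sharp/A$ has length $2$. Applying $\sharp$ to the inclusions in the definition shows that a special lattice also satisfies
\begin{equation}\label{second chain}
pA^\sharp\subset\tau^*A\subset A^\sharp .
\end{equation}

\begin{remark}\label{rem:pointwise}
In examples (c) and (d), each $\F$-point $s$ of $\bar B$ has a Teichm\"uller lift $B\to W$, which is a morphism of $\sigma$-rings. Write $A_s$ for the pullback of $A$. An element of $\bar B$ that vanishes at every $s$ is zero, so an element of $B[1/p]$ that is integral at every $s$ lies in $B$. Pairing with dual lattices, we see that \emph{inclusions between lattices over $B$ may be checked at $\F$-points}.
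\end{remark}

The following computation will give both the connection on our families and the gluing data for $\sV$.

\begin{lemma}\label{lem:derivation}
Let $f:B\to B'$ be any ring homomorphism between $\sigma$-rings, and let $\partial:B\to B'$ be an additive map with
\[
\partial(xy)\equiv f(x)\partial(y)+f(y)\partial(x)\pmod p .
\]
If $K\subset\bar B^n$ is a summand with $K^\perp\subset K$, then $\partial(\wt{K^\perp})\subset f^*\wt K$.
\end{lemma}

\begin{proof}
For $x\in\wt{K^\perp}$ and $y\in\wt K$ we have $\sum x_iy_i^p\in pB$. Applying $\partial$ gives $\sum\partial(x_i)f(y_i)^p\in pB'$. The reduction of $\partial x$ therefore lies in $(f^*K)^\perp\subset f^*K$.
\end{proof}

\subsection{Description of the closed points}

For a $p$-divisible group $X$ over $\bar B$, let $D(X)$ be the value on $B$ of its covariant Dieudonn\'e crystal \cite{BBM}. This is a finite projective $B$-module with a surjection onto $\Lie(X)$, compatibly with base change. When $B=W$ the kernel of the surjection is $VD(X)$.

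Choose a generator $e_1$ of $D(\Y)_1$ fixed by $V^{-1}F$, and let $e_0=Ve_1$. These identify $D(\X)=D(\X)_0\oplus D(\X)_1$ with $W^n\oplus W^n$ in such a way that
\begin{equation}\label{FV}
F(x,y)=(\sigma y,\,p\sigma x),\qquad V(x,y)=(\sigma^{-1}y,\,p\sigma^{-1}x).
\end{equation}
The two summands are isotropic for the polarization, which pairs them by a unit multiple of the dot product. An element $\gamma\in G(\Q_p)\subset\GL_n(E)$ acts as $(\gamma,\sigma(\gamma))$.

For $X\in\RZ(\bar B)$, the quasi-isogeny $\varrho$ realizes $D(X)_0$ and $D(X)_1$ as lattices over $B$. Define
\[
A(X)=\ker\big(D(X)_0\to\Lie(X)_0\big).
\]
This is the preimage of a summand of $D(X)_0/pD(X)_0$. It is therefore a lattice, and its formation commutes with morphisms of $\sigma$-rings.

\begin{proposition}\label{prop:points}
The rule $X\mapsto A=A(X)$ is a bijection from $\RZ^\circ(\F)$ to the set of special lattices over $W$, and $D(X)=A^\sharp\oplus\sigma A$. The point $X$ lies in $\RZ_\Lambda$ if and only if $pW^n\subset A$. It lies in $\RZ_\Lambda^{k,\red}$ if and only if $A$ has type $k$.
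\end{proposition}

\begin{proof}
By Dieudonn\'e theory, $\RZ^\circ(\F)$ is the set of self-dual lattices $D_0\oplus D_1\subset D(\X)[1/p]$, stable under $F$ and $V$, for which $D_0/VD_1$ has length $2$. Put $A=VD_1=\sigma^{-1}D_1$. Self-duality means $D_0=A^\sharp$. By \eqref{FV}, stability means that both $A$ and $\tau A$ lie between $pA^\sharp$ and $A^\sharp$. In view of \eqref{second chain}, this proves the first claim.

If $pW^n\subset A$ then $A\subset A^\sharp\subset p^{-1}W^n$, and the second claim follows. In that case the elementary divisors of $A$ are among $p^{-1},1,p$, so the determinant condition makes $A$ of type $k$ for a unique $k\geq 1$. Then $A^\sharp$ has exactly $k-1$ elementary divisors equal to $p$, and so $pW^n/p^2W^n\to A^\sharp/pA^\sharp$ has rank $k-1$.
\end{proof}

\subsection{Families of \texorpdfstring{$p$}{p}-divisible groups}

We use the following case of \cite[Theorem 4.1.1]{dJ}, in its covariant form.

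\begin{theorem}[de Jong]\label{thm:dJ}
Let $B$ be the lift of a chart. Then $X\mapsto D(X)$ is an equivalence from $p$-divisible groups over $\bar B$ to finite projective $B$-modules $D$ endowed with an integrable topologically quasi-nilpotent connection and horizontal maps $F:\sigma^*D\to D$ and $V:D\to\sigma^*D$ satisfying $FV=p$ and $VF=p$.
\end{theorem}

\begin{proposition}\label{prop:family}
Let $B$ be the lift of a chart, and let $A$ be a special lattice over $B$. Suppose $A\supset\wt K$ for a summand $K$ with $K^\perp\subset K$. Then $A=A(X)$ for some $X\in\RZ^\circ(\bar B)$.
\end{proposition}

\begin{proof}
The module $D(\X_{\bar B})=B^n\oplus B^n$ has the trivial connection, and its linearized $F$ and $V$ are both $(x,y)\mapsto(y,px)$. Put
\[
D=A^\sharp\oplus\sigma^*A\subset D(\X_{\bar B})[1/p].
\]
The inclusions $F(\sigma^*D)\subset D$ and $V(D)\subset\sigma^*D$ follow from \eqref{second chain} and the pullback by $\sigma$ of $pA^\sharp\subset A\subset A^\sharp$.

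Let $\partial_i=\partial/\partial T_i$. The map $\partial_i\circ\sigma$ takes values in $pB$, and Lemma \ref{lem:derivation} applies to $f=\sigma$ and $\partial=p^{-1}\partial_i\circ\sigma$. As $pA\subset pA^\sharp\subset\wt{K^\perp}$ by \eqref{tilde dual}, every $a\in A$ satisfies
\[
\partial_i(\sigma a)=\partial(pa)\in\sigma^*\wt K\subset\sigma^*A .
\]
Thus the connection preserves $\sigma^*A$, and hence also its dual $A^\sharp$. It is topologically quasi-nilpotent on $D$ because $D$ is commensurable with $B^{2n}$.

Theorem \ref{thm:dJ} now gives a $p$-divisible group $X$ and a quasi-isogeny $\varrho:X\dashrightarrow\X_{\bar B}$ with $D(X)=D$. Transport the action of $\co_E^\times$ and the polarization from $\X$ to $X$. By Proposition \ref{prop:points}, the resulting quasi-isogenies are isomorphisms at every $\F$-point, and the signature there is $(2,n-2)$. The locus where a quasi-isogeny is an isomorphism is closed and $\bar B$ is reduced, so $X\in\RZ^\circ(\bar B)$. Finally $A(X)=A$ by Remark \ref{rem:pointwise}.
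\end{proof}

\begin{proposition}\label{prop:criterion}
Let $S$ be a smooth separated $\F$-scheme of finite type, and let $Z\subset\RZ^\circ$ be a reduced locally closed subscheme. Suppose we are given, for every $\sigma$-ring $B$, an injection $z\mapsto A_z$ from $S(\bar B)$ to the set of special lattices over $B$, compatible with morphisms of $\sigma$-rings. Assume the following.
\begin{enumerate}
\item Every $A_z$ contains $\wt K$ for some summand $K$ with $K^\perp\subset K$.
\item For $B=W$ the image of the injection is $\{A(X):X\in Z(\F)\}$.
\item Either $S$ is proper, or the image contains $A(X)$ whenever $B=W(C^\perf)$ is as in \textup{(c)} and $X\in Z(C^\perf)$.
\end{enumerate}
Then $S\cong Z$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:family} to the tautological point of each open chart $U\subset S$. This gives morphisms $U\to\RZ^\circ$ sending $s\in U(\F)$ to the point with lattice $A_s$. As $S$ is reduced, they are determined by their effect on $\F$-points. They are therefore independent of the coordinates, and glue. By (2) we obtain a morphism $f:S\to Z$ that is bijective on $\F$-points.

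Let $t\in S(\F[\epsilon])$ be a tangent vector at $s$. Choose a chart $U$ around $s$ with all $T_i(s)=0$. By \'etaleness $t$ lifts to a map $B_U\to W[\epsilon]$ sending each $T_i$ into $W\epsilon$. This map commutes with $\sigma$, as it does so on the $T_i$ and modulo $p$. Pulling back along it shows that $A(f(t))=A_t$. Hence $f(t)$ determines $t$, and $f$ is injective on tangent spaces.

Next we show that $f$ is proper, assuming the second alternative in (3). Let $\Spec C\subset Z$ be open, let $\pi:\Spec C^\perf\to\Spec C$ be the natural map, and choose $g\in S(C^\perf)$ with $A_g=A(\pi)$. The maps $f\circ g$ and $\pi$ agree on $\F$-points. Their source is reduced and Jacobson with residue field $\F$ at all closed points, so they are equal. Since $\pi$ is integral and $f$ is separated,
\[
g:\Spec C^\perf\to f^{-1}(\Spec C)
\]
is closed. Its image contains every $\F$-point, so it is surjective. As $f\circ g$ is universally closed, so is $f$ over $\Spec C$.

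A proper morphism that is injective on $\F$-points and on tangent spaces is a closed immersion. As $f$ is also surjective and $Z$ is reduced, $f$ is an isomorphism.
\end{proof}

\section{Fibrations over Deligne-Lusztig varieties}

We now construct the objects in Theorem \ref{thmA}, and use Proposition \ref{prop:criterion} to compare them with $\RZ_\Lambda^{k,\red}$.

\subsection{Two Deligne-Lusztig varieties}

\begin{definition}
For $1\le k<n/2$, let $\DL^k$ be the projective $\F$-scheme of subbundles $J,K\subset\co^n$, of ranks $k-1$ and $n-k$, such that
\begin{equation}\label{flag}
J\subset K^\perp\subset K\subset J^\perp .
\end{equation}
For $n$ even, let $\DL^\heartsuit$ be the projective $\F$-scheme of subbundles $J\subset\co^n$ of rank $n/2-1$ such that $J\subset J^\perp$.
\end{definition}

\begin{proposition}\label{prop:DL}
Both are smooth irreducible Deligne-Lusztig varieties for the unitary group of $\Lambda/p\Lambda$. Their dimensions are $n-k-1$ and $n-2$, respectively.
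\end{proposition}

\begin{proof}
Let $\mathcal P$ be the variety of flags $J\subset K$ of ranks $(k-1,n-k)$, and $\mathcal P'$ the variety of flags $K'\subset J'$ of ranks $(k,n-k+1)$. The map $\perp:\mathcal P\to\mathcal P'$ is induced by the Frobenius $g\mapsto{}^t\sigma(g)^{-1}$ of the unitary group. The scheme $\DL^k$ is the intersection of its graph with the closed $\GL_n$-orbit
\[
\mathcal I=\{J\subset K'\subset K\subset J'\}\subset\mathcal P\times\mathcal P'.
\]
In other words, it is the Deligne-Lusztig variety in $\mathcal P$ attached to the identity of the Weyl group. The projection $\mathcal I\to\mathcal P'$ is smooth with fibers $\mathbb P^{k-1}\times\mathbb P^{n-2k}$, and $\perp$ has zero differential. The intersection is therefore transverse, of dimension $n-k-1$. The same argument applies to $\DL^\heartsuit$, where the fibers are Grassmannians of codimension $2$ subspaces in a space of dimension $n/2+1$.

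By \cite{BR}, the Deligne-Lusztig variety attached to a standard parabolic subgroup and the identity is irreducible if and only if that parabolic lies in no proper Frobenius-stable parabolic. Frobenius exchanges the ranks $r$ and $n-r$, so it suffices that no two ranks of the flag, equal or not, have sum $n$. This holds for $\{k-1,n-k\}$ when $k<n/2$, and for $\{n/2-1\}$.
\end{proof}

\subsection{Lattices of type \texorpdfstring{$k$}{k}}

In this subsection $k\ge1$ is any integer with $2k-1\le n$. Let $B$ be a $\sigma$-ring, and let $y=(J\subset K)$ be a flag of summands of $\bar B^n$ of ranks $k-1$ and $n-k$. Put
\[
\sV(B,y)=p^{-1}\wt J/\wt K .
\]
This is a $\bar B$-module, and multiplication by $p$ induces the map $q$ in an exact sequence
\begin{equation}\label{extension}
0\to\bar B^n/K\to\sV(B,y)\xrightarrow{\,q\,}J\to0 .
\end{equation}
Hence $\sV(B,y)$ is projective of rank $2k-1$. If $b(J,K)=b(K,J)=0$, then $pb$ is integral on $p^{-1}\wt J$ and reduces to a pairing
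\[
\beta:\sV(B,y)\times\sV(B,y)\to\bar B ,
\]
with the same semilinearity as $b$. For $u\in\bar B^n/K$ and any $v$ we have
\begin{equation}\label{beta formula}
\beta(u,v)=b(u,qv),\qquad\beta(v,u)=b(qv,u).
\end{equation}

\begin{lemma}\label{lem:dictionary}
The relations
\begin{equation}\label{dictionary}
A+B^n=p^{-1}\wt J,\qquad A\cap B^n=\wt K,\qquad\sF=A/\wt K
\end{equation}
define a bijection between lattices $A$ of type $k$ and pairs consisting of a flag $y=(J\subset K)$ and a complement $\sF$ to $\bar B^n/K$ in $\sV(B,y)$. It is compatible with morphisms of $\sigma$-rings. The lattice $A$ is special if and only if \eqref{flag} holds and $\beta(\sF,\sF)=0$.
\end{lemma}

\begin{proof}
A lattice $p^{-1}P_-\oplus P_0\oplus pP_+$ gives the pair with $J=\bar P_-$, $K=\bar P_-\oplus\bar P_0$, and $\sF=p^{-1}P_-/P_-$. This visibly commutes with base change. Conversely, given a pair, lift a splitting of the flag to a decomposition $B^n=P_-\oplus P_0\oplus P_+$. Then $\sF$ consists of the classes of $p^{-1}x+\phi(x)$, for $x\in P_-$ and some linear map $\phi:P_-\to P_+$. After replacing $P_-$ by $(1+p\phi)P_-$, the preimage of $\sF$ in $p^{-1}\wt J$ is $p^{-1}P_-\oplus P_0\oplus pP_+$. This gives the bijection.

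The decomposition shows that $\wt K^\sharp=A^\sharp+B^n$, that is, $\wt{K^\perp}=pA^\sharp+pB^n$. Hence $pA^\sharp\subset A$ if and only if $K^\perp\subset K$. The inclusion $A\subset A^\sharp$ means $b(A,A)\subset B$. By \eqref{dictionary} it forces $b(J,K)=b(K,J)=0$, which are the outer inclusions in \eqref{flag}. When these hold $\beta$ is defined, and $b(A,A)\subset B$ is the same as $\beta(\sF,\sF)=0$.
\end{proof}

Since $K^\perp\subset K$ requires $k\le n-k$, the lemma and Proposition \ref{prop:points} show that
\begin{equation}\label{strata}
\RZ_\Lambda^\red=\bigsqcup_{1\le k\le n/2}\RZ_\Lambda^{k,\red}.
\end{equation}

\subsection{The vector bundle}

For the rest of this section assume $1\le k<n/2$.

\begin{proposition}\label{prop:bundle}
There are an extension of vector bundles
\[
0\to\sV^{(k)}=\co^n/K\to\sV\xrightarrow{\,q\,}J\to0
\]
on $\DL^k$ and a morphism $\beta:\sV\otimes\sigma^*\sV\to\co$, whose pullback along any $y\in\DL^k(\bar B)$ is identified with \eqref{extension} and its pairing. The identifications are compatible with morphisms of $\sigma$-rings.
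\end{proposition}

\begin{proof}
Let $y=(J,K)\in\DL^k(\bar B)$. Let $f:B\to B'$ be a $W$-algebra map between $\sigma$-rings, \emph{not} assumed to commute with $\sigma$. By \eqref{extension} it induces an isomorphism of extensions
\begin{equation}\label{transition}
\bar B'\otimes_{\bar B}\sV(B,y)\cong\sV(B',f^*y).
\end{equation}
We claim that this depends only on $f$ modulo $p$, and respects $\beta$. Take $u,v\in\wt J\subset\wt{K^\perp}$. If $f'\equiv f\pmod p$, then Lemma \ref{lem:derivation} with $\partial=(f'-f)/p$ gives
\[
f'(u/p)-f(u/p)=\partial u\in f^*\wt K ,
\]
which is the first claim. For the second, apply the lemma to the homomorphism $\sigma f$ and to $\partial=(\sigma f-f\sigma)/p$. It gives $\partial v\in\sigma^*f^*\wt K$. Since $b(f^*J,f^*K)=0$, we find
\[
pb\big(f(u/p),f(v/p)\big)-f\big(pb(u/p,v/p)\big)=f(u)\cdot\partial v\in pB' .
\]

For each open chart $U\subset\DL^k$, with tautological flag $y_U$, set $\sV|_U=\sV(B_U,y_U)$. By smoothness, every $\F$-algebra map $\co(U)\to\bar B$ lifts to a $W$-algebra map $B_U\to B$. Thus \eqref{transition} identifies $y^*(\sV|_U)$ with $\sV(B,y)$ for every $y\in U(\bar B)$. These identifications do not depend on the lifts, and so are compatible with composition. Taking for $B$ the lifts of smaller charts gives gluing data for $\sV$ and $\beta$. A general $y\in\DL^k(\bar B)$ factors through charts locally on $\Spec\bar B$. The $p$-adic completion of a localization $B[1/g]$ is again a $\sigma$-ring, so the local identifications are defined, and they glue by the same compatibility.
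\end{proof}

Let $R^k\to\DL^k$ be the scheme of complements $\sF$ to $\sV^{(k)}$ in $\sV$ with $\beta(\sF\otimes\sigma^*\sF)=0$. It is closed in the affine bundle of splittings of $q$.

\subsection{Analysis of the fibers}

\begin{proposition}\label{prop:R}
The morphism $R^k\to\DL^k$ is smooth of relative dimension $k-1$, and $R^k$ is smooth and irreducible of dimension $n-2$.
\end{proposition}

\begin{proof}
As $R^1=\DL^1$, we may assume $k\ge2$. Locally choose a basis $v_1,\dots,v_{k-1}$ of $J$ and lifts $\hat v_i\in\sV$. A complement to $\sV^{(k)}$ has a unique basis of the form $\hat v_i+u_i$ with $u_i\in\co^n/K$. By \eqref{beta formula} it is isotropic if and only if
\begin{equation}\label{equations}
\beta(\hat v_i,\hat v_j)+b(u_i,v_j)+b(v_i,u_j)=0\qquad(1\le i,j\le k-1).
\end{equation}
These are $(k-1)^2$ equations in $k(k-1)$ unknowns. The last term involves only $p$-th powers of the unknowns. The middle terms are linear forms, independent at every point because the $v_j$ are. The Jacobian criterion and Proposition \ref{prop:DL} give all claims except irreducibility.

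Let $U\subset\DL^k$ be the locus where $J$ contains none of the finitely many nonzero $\tau$-fixed vectors of $\F^n$. Containing a given such vector is a closed condition, and it does not hold everywhere. Indeed, the finite hermitian space $\Lambda/p\Lambda$ has Witt index $\lfloor n/2\rfloor$, so $\F^n$ has two $\tau$-stable totally isotropic subspaces of dimension $k$ with zero intersection. For either one, say $H$, any hyperplane $J\subset H$ gives a point $(J,H^\perp)$ of $\DL^k$. As $\DL^k$ is irreducible, $U$ is open and dense. A smooth morphism is open, so it suffices to show that the fiber over each $(J,K)\in U(\F)$ is irreducible.

Let $I=\{x\in\F^n:b(K,x)=0\}$, a space of dimension $k$. By \eqref{flag} and the identity
\begin{equation}\label{flip}
b(\tau x,y)=b(y,x)^p,
\end{equation}
both $J$ and $\tau^{-1}J$ are hyperplanes in $I$. Each successive intersection in $J\cap\tau^{-1}J\cap\dots\cap\tau^{-(k-2)}J$ therefore lowers the dimension by at most one, and so this space contains a vector $v\ne0$. Put $v_i=\tau^{i-1}v$, so that $v_0\in I$ and $v_1,\dots,v_{k-1}\in J$. If some $v_j$ with $1\le j\le k-1$ were in the span of $v_0,\dots,v_{j-1}$, that span would be $\tau$-stable, and equal to the span of $v_1,\dots,v_j$. It would then give a nonzero $\tau$-fixed vector in $J$. Hence $v_0,\dots,v_{k-1}$ is a basis of $I$, and $v_1,\dots,v_{k-1}$ is a basis of $J$.

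Use this basis in \eqref{equations}. The functions
\[
x_{ij}=b(u_i,v_j)\qquad(1\le i\le k-1,\quad 0\le j\le k-1)
\]
are linear coordinates on $(\F^n/K)^{k-1}$, and by \eqref{flip} the equations become
\[
x_{ij}=-\beta(\hat v_i,\hat v_j)-x_{j,i-1}^p\qquad(1\le i,j\le k-1).
\]
By induction on $i+j$, they express each $x_{ij}$ with $j\geq 1$ as a polynomial in the free variables $x_{1,0},\dots,x_{k-1,0}$. The fiber is thus $\mathbb A^{k-1}$.
\end{proof}

\begin{theorem}\label{thm:stratum}
There is an isomorphism $R^k\cong\RZ_\Lambda^{k,\red}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:dictionary} and Proposition \ref{prop:bundle} identify $R^k(\bar B)$, functorially in $B$, with the set of special lattices of type $k$ over $B$. We apply Proposition \ref{prop:criterion}. Condition (1) holds by \eqref{dictionary}, and (2) by Proposition \ref{prop:points}.

For (3), let $A$ be a lattice over $B=W(C^\perf)$ that is special of type $k$ at every $\F$-point. By Remark \ref{rem:pointwise} we have $pA^\sharp\subset A\subset A^\sharp$ and $pB^n\subset A\subset p^{-1}B^n$. The maps
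\[
A/pA\xrightarrow{\,p\,}\bar B^n\quad\text{and}\quad A^\vee/pA^\vee\xrightarrow{\,p\,}\bar B^n
\]
have ranks $k-1$ and $k$ at every closed point. As $\bar B$ is reduced and Jacobson, their images are summands. Let $J$ be the first image, and let $K$ be the annihilator of the second under the dot product. Then $A+B^n=p^{-1}\wt J$ and $A\cap B^n=\wt K$. In particular $\wt J\subset\wt K$, and $A/\wt K$ is a complement to $\bar B^n/K$ in $p^{-1}\wt J/\wt K$. By Lemma \ref{lem:dictionary} its preimage $A$ has type $k$, and so $A$ is special of type $k$.
\end{proof}

\section{The extra component when \texorpdfstring{$n$}{n} is even}

In this section $n$ is even. The criterion of Proposition \ref{prop:criterion} applies equally well to the subschemes in Theorem \ref{thmB}.

\subsection{Lagrangian lattices}\label{ss:lagrangian}

Let $\Lambda'$ be Lagrangian. It is self-dual for $p^{-1}b$, and so has an orthonormal basis for that form. This gives $\eta\in G(\Q_p)$ with $\eta\Lambda=\Lambda'$ and similitude factor $p$. Over any $\sigma$-ring we then have $(\eta A)^\sharp=p^{-1}\eta A^\sharp$. In particular, a special lattice over $W$ containing $\eta W^n$ satisfies
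\begin{equation}\label{heart chain}
\eta W^n\subset A\subset A^\sharp\subset p^{-1}\eta W^n .
\end{equation}
By Proposition \ref{prop:points} it follows that
\begin{equation}\label{heart points}
\RZ^\heartsuit_{\Lambda'}(\F)=\{X\in\RZ^\circ(\F):\Lambda'\subset A(X)\}.
\end{equation}

\begin{theorem}\label{thm:heart}
Each $\RZ_{\Lambda'}^{\heartsuit,\red}$ is isomorphic to $\DL^\heartsuit$. These subschemes lie in a single $G(\Q_p)$-orbit, and their union contains $\RZ_\Lambda^{n/2,\red}$.
\end{theorem}

\begin{proof}
For $J\in\DL^\heartsuit(\bar B)$ put $A_J=p^{-1}\eta\wt J$. Then $A_J^\sharp=p^{-1}\eta\wt{J^\perp}$ by \eqref{tilde dual}, and so
\[
pA_J^\sharp\subset\eta B^n\subset A_J\subset A_J^\sharp .
\]
The determinant of $A_J$ has valuation $-n+n/2+(n/2+1)=1$, so $A_J$ is special. Moreover $\eta B^n=\wt K$, where $K=K^\perp$ is the base change of $\Lambda'/p\Lambda$. By \eqref{heart chain} and the same two computations, every special lattice over $W$ containing $\Lambda'$ is some $A_J$. As $\DL^\heartsuit$ is smooth and proper, Proposition \ref{prop:criterion} gives the first claim.

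If $\Lambda'_1=\eta_1\Lambda$ and $\Lambda'_2=\eta_2\Lambda$ as above, then $\eta_2\eta_1^{-1}$ is unitary and carries $\Lambda_1'$ to $\Lambda_2'$. The second claim follows from \eqref{heart points}.

Finally, let $A$ be a special lattice of type $n/2$ over $W$. In Lemma \ref{lem:dictionary} we have $K^\perp=K$ for reasons of dimension, and hence $\tau K=K^{\perp\perp}=K$. Thus $\wt K\subset A$ is spanned by a Lagrangian lattice $\Lambda'$. There are only finitely many Lagrangian lattices, so \eqref{heart points} gives the last claim.
\end{proof}

\section{Irreducible components}

It remains to show that the varieties we have described are irreducible components, and that there are no others. Both follow once we know that the translates of $\RZ_\Lambda^\red$ cover $\RZ^\red$.

\subsection{Covering by translates}

For a lattice $A$ over $W$ define $\nu(A)\in\Z$ by $\bigwedge^nA=p^{\nu(A)}\bigwedge^nW^n$.

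\begin{lemma}\label{lem:bound}
Let $A$ and $L$ be lattices over $W$ with $A+\tau A\subset L$, and let $r$ be the length of $L/A$. Then $p^r\tau^jL\subset A$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Since $\tau$ preserves $W^n$, there is a least $s\ge0$ such that $p^s\tau^jL\subset A$ for all $j\ge0$. We must show $s\le r$, and may assume $s\ge1$. Let $j\geq 0$ be least with $p^{s-1}\tau^jL\not\subset A$, and choose $y\in\tau^jL$ with $p^{s-1}y\notin A$.

For $m>j$ consider the automorphism
\[
\Delta(x_0,\dots,x_{m-1})=(x_0-x_1,\ \dots,\ x_{m-2}-x_{m-1},\ x_{m-1})
\]
of $(W[1/p]^n)^m$. It has determinant $1$, and by hypothesis it carries $\bigoplus_l\tau^lA$ into $\bigoplus_l\tau^lL$. Therefore
\[
Q=\Delta^{-1}\Big(\bigoplus_{l=0}^{m-1}\tau^lL\Big)\Big/\bigoplus_{l=0}^{m-1}\tau^lA
\]
has length $rm$. For $0\le i<m-j$, let $w_i$ be the vector with entry $\tau^iy$ in positions $0,\dots,i+j$, and $0$ elsewhere. The only nonzero entry of $\Delta w_i$ is $\tau^iy\in\tau^{i+j}L$, in position $i+j$. So $w_i$ defines an element of $Q$.

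For $l\le i+j$ we have $\tau^iy\in\tau^l(\tau^{i+j-l}L)$. Hence $p^sw_i=0$ in $Q$. By the choice of $j$ and $y$, the $l$-th entry of $p^{s-1}w_i$ lies in $\tau^lA$ for $l>i$, but not for $l=i$. The elements $p^{s-1}w_i$ of $Q$ are therefore linearly independent over $\F$, and the $w_i$ generate a free $W/p^sW$-module of rank $m-j$. Thus $s(m-j)\le rm$. Now let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:cover}
The closed subsets $\gamma\cdot\RZ_\Lambda^\red$, for $\gamma\in G(\Q_p)/G(\Z_p)$, form a locally finite cover of $\RZ^\red$.
\end{proposition}

\begin{proof}
On a quasi-compact open subset of $\RZ^\red$, both $p^a\varrho$ and $p^a\varrho^{-1}$ are isogenies for some $a$. If this subset meets $\gamma\cdot\RZ_\Lambda^\red$ then $p^{a+1}\Lambda\subset\gamma\Lambda\subset p^{-a-1}\Lambda$, which leaves finitely many cosets $\gamma$. The family is thus locally finite, and it suffices to show that it covers every $X\in\RZ(\F)$.

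Let $A=A(X)$ and $e=\ord_p(c)$, where $\varrho^*\lambda_\X=c\lambda$. Then $D(X)_0=p^eA^\sharp$, and the signature condition reads $2\nu(A)-ne=2$. So $e$ or $n$ is even. Translating by a scalar in the first case, and by a power of the element $\eta$ of \S\ref{ss:lagrangian} in the second, we may assume $X\in\RZ^\circ(\F)$.

Now $A$ is special. By \eqref{second chain}, Lemma \ref{lem:bound} applies with $L=A^\sharp$ and $r=2$. Hence
\[
T=\sum_{j\ge0}\tau^jA^\sharp
\]
is a lattice with $p^2T\subset A$. We have $\tau T\subset T$, with equality because $\tau$ preserves $\nu$. It follows that $p^2T\subset\tau^jA$ for every $j$, and so $b(pT,pT)\subset W$. Thus $pT$ is spanned by an integral hermitian $\co_E$-lattice in $E^n$.

Enlarge this lattice to a maximal integral one. By maximality, it has an orthogonal basis of vectors with hermitian norm $1$ or $p$. There cannot be two basis vectors $x,y$ of norm $p$, since we could adjoin $p^{-1}(x+uy)$ with $u\bar u=-1$. There cannot be exactly one, since the determinant of the form has even valuation. The basis is therefore orthonormal, and the lattice is $\gamma\Lambda$ for a unitary $\gamma$. We conclude that
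\[
A^\sharp\subset T\subset p^{-1}\gamma W^n=(p\gamma W^n)^\sharp .
\]
Hence $p\gamma W^n\subset A$, and $X\in\gamma\cdot\RZ_\Lambda(\F)$ by Proposition \ref{prop:points}.
\end{proof}

\subsection{Main results}\label{ss:main}

\begin{lemma}\label{lem:stabilizer}
Let $g\in G(\Q_p)$. The only $\co_E$-lattices in $E^n$ stable under $gG(\Z_p)g^{-1}$ are the $p^ag\Lambda$ with $a\in\Z$. If the stabilizer $\Gamma\subset G(\Q_p)$ of a nonempty closed subset of $\RZ_\Lambda^\red$ contains $gG(\Z_p)g^{-1}$, then it equals $gG(\Z_p)g^{-1}$.
\end{lemma}

\begin{proof}
For the first claim we may take $g=1$. The group $G(\Z_p)$ contains the monomial matrices whose nonzero entries are $(p+1)$-th roots of unity, and these act irreducibly on $\Lambda/p\Lambda$. A stable lattice, scaled to lie in $\Lambda$ but not in $p\Lambda$, is then $\Lambda$ by Nakayama's lemma.

If $\gamma\in\Gamma$ then $\RZ_\Lambda^\red$ meets $\gamma\cdot\RZ_\Lambda^\red$, and so $\gamma\Lambda\subset p^{-2}\Lambda$. Hence $\sum_{\gamma\in\Gamma}\gamma\Lambda$ is a $\Gamma$-stable lattice. By the first claim it is a multiple of $g\Lambda$, whose stabilizer is $gG(\Z_p)g^{-1}$.
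\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}]
Let $\mathcal Z$ be the list of closed subschemes in Theorem \ref{thmC}. Propositions \ref{prop:DL} and \ref{prop:R} and Theorems \ref{thm:stratum} and \ref{thm:heart} prove everything in Theorems \ref{thmA} and \ref{thmB} except the assertions about components and stabilizers. In particular, each member of $\mathcal Z$ is irreducible of dimension $n-2$.

By \eqref{strata} and Theorem \ref{thm:heart}, $\RZ_\Lambda^\red$ is a finite union of translates of members of $\mathcal Z$. By Proposition \ref{prop:cover}, $\RZ^\red$ is a locally finite union of such translates. These are closed and irreducible, and all have the same dimension. The irreducible components of $\RZ^\red$ are therefore exactly the translates of members of $\mathcal Z$.

The stabilizer of $\Lambda$ preserves $\overline{\RZ}_\Lambda^{k,\red}$, and by \eqref{heart points} the stabilizer $\eta G(\Z_p)\eta^{-1}$ of $\Lambda'$ preserves $\RZ_{\Lambda'}^{\heartsuit,\red}$. By Lemma \ref{lem:stabilizer} these are the full stabilizers. This completes the proofs of Theorems \ref{thmA} and \ref{thmB}.

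Finally, suppose $\gamma Z_1=Z_2$ with $Z_1,Z_2\in\mathcal Z$, and let $M_1,M_2\in\{\Lambda,\Lambda'\}$ be the lattices just associated with them. Both $Z_i$ lie in $\RZ^\circ$, so the similitude factor of $\gamma$, and hence its determinant, is a unit. Comparing stabilizers gives $\gamma M_1=p^aM_2$ by Lemma \ref{lem:stabilizer}. As $\Lambda/\Lambda'$ has length $n/2$, taking determinants forces $a=0$ and $M_1=M_2$. Thus $\gamma$ stabilizes $Z_1$, and $Z_1=Z_2$. The closures $\overline{\RZ}_\Lambda^{k,\red}$ are distinct for distinct $k$, because the strata are disjoint and each is open in its closure. This proves Theorem \ref{thmC}.
\end{proof}

\end{document}
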